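# On the number of patients that non-concurrent controls can save in platform trials with interim analyses

Claude

*Autonomous unpublished manuscript*

## Abstract

Non-concurrent controls are included in platform trials to save patients. Their use requires an adjustment for time trends, and interim analyses of earlier arms bias the adjusted estimators. We ask how many patients can be saved by *any* method that guarantees the type I error rate and power of each arm. We consider normal responses, an arbitrary time trend common to all arms, and a sequence of experimental arms of which at most $m$ are open at a time. Allocation, monitoring and analysis are unrestricted. Expected sample sizes are measured against Wald's bound for testing each arm with a known control response. With concurrent controls, the optimal factor is $(1+1/\sqrt m)^2$. We show that with non-concurrent controls it is $1+\Theta((\log m)^2/m)$. The lower bound covers every adaptive design. The upper bound is attained by a design that monitors all arms sequentially and corrects the resulting bias with Stein's identity. We also show that the relative saving never exceeds 28% (12.2% for $m=2$), and that it vanishes if the error rates must hold conditionally on the history at each arm's entry.

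## 1 Introduction

A platform trial evaluates a succession of treatments against a shared control, and interim analyses allow arms to leave early and make room for new ones. Control patients randomized before an arm entered are called non-concurrent controls (NCC) for that arm. They add information, but they may differ from the concurrent controls because of time trends. Whether including them is worthwhile has been debated at least since Lee and Wason [1].

Several methods adjust for such trends. Lee and Wason [1] and Bofill Roig et al. [2] studied a regression model with period effects, which is unbiased in fixed designs if the trend is additive and equal in all arms. Marschner and Schou [3] treated the trial as a network of direct and indirect comparisons. Saville et al. [4] and Qian et al. [5] smoothed the trend over time.

Interim analyses complicate this approach. Krotka, Posch and Bofill Roig [6] showed, in a trial with two experimental arms, that an interim analysis of the first arm biases the regression estimator for the second. They proposed a mean adjusted estimator, assessed its type I error rate by simulation, and found that only part of the power gain remains. They left open the case of many arms that all have interim analyses. For general batched experiments, Chen and Andrews [7] showed that earlier batches cannot improve conditional inference if the adaptation rule is unrestricted.

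On the design side, Dunnett's square-root rule [8] gives the optimal control allocation for arms that run simultaneously. Bofill Roig et al. [9] optimized the allocation for two staggered arms, with and without NCC, in fixed designs. Mukherjee and Wason [10] simulated perpetual platforms with a fixed number of slots and concurrent controls, measuring efficiency by the number of arms evaluated per patient. Zierahn et al. [11] studied a common adversarial trend in best-arm identification.

To our knowledge, no bound is available on what NCC can achieve over all adaptive designs and analyses. In this work, we derive such bounds for a platform with $m$ slots. The main result determines the optimal order of the extra sample size caused by the unknown control response. It is $(\log m)^2/m$, compared with $2/\sqrt m+1/m$ for concurrent controls, even when every arm is monitored as efficiently as Wald's test allows. We also obtain an explicit limit on the saving for each $m$.

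The proofs combine several known tools. The lower bounds use the change-of-measure argument of sequential analysis [12, 14] and a logarithmic cutoff familiar from electrical networks [19]. The design uses a binary tree, as in private continual counting [18]. Its bias correction applies Stein's identity [15] in the way used for truncated samples [16], and resembles trimming in censored panel data [17].

Section 2 defines the setting. Section 3 gives the limits on the saving, and Section 4 the main theorem and the design. Section 5 reports numerical values and Section 6 discusses the findings. The proofs are in the appendices.

## 2 Design Setting

Consider a control arm ($k=0$) and experimental arms $k=1,\dots,K$. The experimental arms are opened in this order, each is opened and closed once, and at most $m$ are open in any period. When arm $k$ is closed, the hypothesis $H_k:\theta_k=0$ is rejected or retained.

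Before period $s$, the design may close arms, open arms, and choose sample sizes $n_{ks}\ge0$ for the control and the open arms. It may use all earlier data and auxiliary random numbers. Let $\mathcal H_s$ denote the history at this point, including these choices. Given $\mathcal H_s$, the sample means of the recruited arms are independent, with

$$\bar y_{ks}\sim\mathcal N(\tau_s+\theta_k,\;1/n_{ks}),\qquad\theta_0=0.\tag{1}$$

This is the model with period effects of [1, 2, 6], with the known variance scaled to one. As in [9], sample sizes are real numbers, so periods may be arbitrarily short. The trial must end after finitely many periods almost surely. Its total sample size is $N$.

The calendar time of a period depends on earlier decisions. We therefore allow the trend $\tau_s$ to be any measurable function of $\mathcal H_s$. This imposes no extra requirement on designs that use only differences within periods, such as those based on the regression model.

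### 2.1 Error rates

Fix $\delta>0$ and $\alpha,\beta>0$ with $\alpha+\beta<1$. A design is **valid** if, for every $k$, all real effects of the other arms and every trend,

$$P(\text{reject }H_k)\le\alpha\ \text{ if }\theta_k=0,\qquad P(\text{reject }H_k)\ge1-\beta\ \text{ if }\theta_k=\delta.$$

It is **conditionally valid** if these inequalities hold almost surely given the history at the time arm $k$ is opened. The usual platform, in which each arm follows its own group sequential test against concurrent controls, is conditionally valid.

### 2.2 Benchmark

If the control response were known, each arm would provide a Brownian motion $S(t)$ with drift $\theta_k$, where $t$ counts patients. Wald's test stops when $\delta S(t)-\delta^2t/2$ leaves the interval $\big(\log\frac{\beta}{1-\alpha},\log\frac{1-\beta}{\alpha}\big)$, and rejects at the upper end. Its error probabilities are exactly $\alpha$ and $\beta$. Its expected sample sizes are the smallest possible and equal [12, 13]

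$$V(0)=\frac{2\,\mathrm{kl}(\alpha,1-\beta)}{\delta^2},\qquad V(\delta)=\frac{2\,\mathrm{kl}(\beta,1-\alpha)}{\delta^2},\tag{2}$$

where $\mathrm{kl}(a,b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$. When a path is observed on a grid, we fill it in with simulated Brownian bridges and stop recruitment at the end of the period in which the test stops.

For $\theta\in\{0,\delta\}^K$, let $V_\theta=\sum_kV(\theta_k)$. The optimal cost factor of the platform is

$$R(m)=\limsup_{K\to\infty}\ \inf_{\text{valid designs}}\ \sup_{\theta\in\{0,\delta\}^K,\ \tau}\ \frac{E[N]}{V_\theta}.$$

We define $R_{\rm cond}(m)$ in the same way for conditionally valid designs. All lower bounds below hold separately for every $K$, every $\theta\in\{0,\delta\}^K$ and every trend.

## 3 Limits on the Saving

We first determine what concurrent controls achieve, and show that conditional validity permits nothing more.

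**Theorem 1.** *Every conditionally valid design satisfies $E[N]\ge(1+1/\sqrt m)^2V_\theta$. Moreover, $R_{\rm cond}(m)=(1+1/\sqrt m)^2$, and this value is attained using concurrent controls only.*

Thus the square-root rule, combined with Wald's test and immediate replacement of arms, cannot be improved by response-adaptive allocation or indirect comparisons under this requirement. Any saving relies on averaging the error rates over the earlier history. The next result limits the saving that such averaging allows.

**Theorem 2.** *Let $u\in[0,1]$ and $z_1\le1/2$, and set*

$$z_{i+1}=(1-u)z_i+u^2/2,\qquad F=1-2z_1+\sum_{i=1}^mz_i^2.$$

*Every valid design satisfies $E[N]\ge V_\theta/F$. In particular,*

$$R(2)\ge\frac{64}{25},\qquad R(m)\ge\frac{4m+4}{4m-5}\ \ (m\ge7),\qquad R(m)\ge0.72\,R_{\rm cond}(m)\ \ (m\ge2).$$

Both theorems are proved in Appendix A.

## 4 A Design Attaining the Optimal Order

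**Theorem 3.** *There are constants $0<c<C$, depending only on $\alpha$ and $\beta$, such that for all $m\ge2$,*

$$1+c\,\frac{(\log m)^2}{m}\ \le\ R(m)\ \le\ 1+C\,\frac{(\log m)^2}{m}.$$

*Every valid design satisfies $E[N]\ge(1+c(\log m)^2/m)V_\theta$.*

The lower bound is proved in Appendix B. We now describe the design for the upper bound, which is analyzed in Appendix C. Theorem 1 covers any bounded range of $m$, so let $m$ be large and put

$$L=\lceil\log_2m\rceil,\quad M_0=\lfloor m/4\rfloor,\quad M=\lfloor m/(4L)\rfloor,\quad w=\frac{M_0}{9L},\quad\varepsilon=\frac{L^2}m.$$

The problem is invariant under a rescaling of the sample sizes. We may therefore fix $\delta\le1$, depending only on $\alpha$ and $\beta$, such that

$$5\delta+\delta^2<\min\Big\{\log\frac{1-\beta}\alpha,\ \log\frac{1-\alpha}\beta\Big\}.\tag{3}$$

Each arm $k$ is given a path $S_k$. We apply Wald's test to it with nominal error rates $\alpha'=\alpha-C_1\varepsilon$ and $\beta'=\beta-C_1\varepsilon$, and retain $H_k$ if the test has not stopped by time $t^*=\lceil C_0\log m\rceil$. By (3), the test cannot stop by time 2 while $|S_k|\le5$. The constants $C_0,C_1$, and $\kappa,\kappa_1$ below, are chosen in Appendix C.

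### 4.1 Reference groups and sessions

A *reference group* $G$ consists of $M_0$ experimental arms that receive equal numbers of patients and stand in for the control. Let $\bar y_G$ be their mean response in a period, $\mu_G$ their mean effect, and $\hat\mu$ an estimate of $\mu_G$.

A *session* of integer length $\ell\le t^*$ monitors a set of arms against $(G,\hat\mu)$ over $\ell m$ periods. In each period, $G$ receives $w/(\ell m)$ patients in total. Each monitored arm that has not stopped receives $1/\{m(1-\ell/w)\}$ patients, and its path increases by

$$(\bar y_k-\bar y_G+\hat\mu)/m.$$

This increment has variance $1/m$. After filling in, the path thus advances by $\ell$ units of time as a Brownian motion with drift $\theta_k+\hat\mu-\mu_G$. We call $\hat\mu-\mu_G$ the *offset*.

### 4.2 Schedule

Number the nodes of a complete binary tree of depth $L$ by $r=0,1,\dots$ in depth-first order, with each node preceding its children. Let $\pi(r)$ be the parent of $r$. Each node $r\ge1$ has a reference group $G_r$, with mean effect $\mu_r$, and a *bridge group* $B_r$ of $M$ further arms. At the root, $G_0$ is the control arm and $\hat\mu_0=\mu_0=0$. Arms are assigned to groups in the order in which the groups are first used.

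Round $r\ge1$ consists of the following steps. Round 0 consists of Step 5 only.

1. Recruit $w$ patients to each of $G_{r-1}$ and $G_r$ in one period. Set $\hat\mu_r'=\hat\mu_{r-1}+\bar y_{G_r}-\bar y_{G_{r-1}}$.
2. Run the second session of length 1 for $B_r$ against $(G_r,\hat\mu_r')$, followed by a reserve period (Section 4.3).
3. Complete the tests of $B_r$ and, if $r\ge2$, of $G_{r-1}$, in a session of length $t^*$ against $(G_r,\hat\mu_r')$. Close these arms.
4. Compute $\hat\mu_r$ by (5) below.
5. For each child $i$ of $r$ separately, run the first session of length 1 for $B_i$ against $(G_r,\hat\mu_r)$, followed by a reserve period.

After the last round, the last reference group completes its tests in a session against the control. The whole block is then repeated with new arms. Arms left over after the last full block are tested in separate fixed trials.

At most two reference groups and $L+2\le2L$ bridge groups are open at a time, so at most $m$ arms are open.

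Each $G_r$ with $r\ge1$ receives $w$ patients on at most nine occasions before its own completion session. We add periods in which it is recruited alone to make this number exactly nine, so that each of its arms has $h=1/L$ patients. These patients count toward the arm's own test. For $k\in G_r$, let $\Gamma_k$ be the patient-weighted average of $\bar y_k-\bar y_{G_r}$ over these periods. With a simulated $\Gamma_k'\sim\mathcal N(0,1/(M_0h))$, set

$$S_k(h)=h(\Gamma_k+\Gamma_k'+\hat\mu_r),$$

and fill in the path on $[0,h]$.

### 4.3 Adjusting for the interim analyses

If only Step 1 were used, the offsets would form a random walk. The bridge group $B_r$ is observed under the offsets of both rounds $\pi(r)$ and $r$. It can therefore reset the offset to that of the parent, so that errors accumulate over at most $L$ steps.

Let $X_j$ and $Y_j$ be the increments of $S_j$ in the two sessions of length 1, for $j\in B_r$. Averaging $Y_j-X_j$ over the arms that have not stopped would produce the bias identified in [6], which does not decrease with $M$. We use smooth weights and a correction term instead.

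The *bridge* of a session is the path during that session minus the straight line joining its endpoints. Call it *small* if its absolute value is at most 3, and let $I_j$ indicate that both bridges of arm $j$ are small. Put $\sigma^2=1-1/w$ and $\chi(x)=\max(1-|x|,0)$. Let $\dot\chi(x)=-\mathrm{sign}(x)$ for $|x|<1$, and $\dot\chi(x)=0$ otherwise. Define

$$A_j=I_j\,\chi(X_j)\chi(Y_j),\qquad\psi_j=A_j(Y_j-X_j)+\sigma^2I_j\big\{\dot\chi(X_j)\chi(Y_j)-\chi(X_j)\dot\chi(Y_j)\big\}.\tag{4}$$

Both quantities vanish unless $|S_j|\le5$ on $[0,2]$. They are thus zero for an arm that has stopped by time 2, and are always observable.

Many arms may stop early if their effects are extreme. The *reserve periods* protect against this. After the first session, call an arm *central* if its bridge is small and $|X_j|<1$. Set $n_r=L^2$ if at least $\kappa_1M$ arms of $B_r$ are central, and $n_r=M$ otherwise.

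In each of its two reserve periods, the first arm of $B_r$ receives $n_r$ extra patients and the reference group receives $w$. These patients are not used in that arm's path. Let $Z$ be the value of $\bar y_k-\bar y_G+\hat\mu$ in the second reserve period minus its value in the first, each computed with the pair $(G,\hat\mu)$ of the preceding session.

Finally, put $\omega=\kappa M$ and index $B_r$ by $1,\dots,M$. Let $J$ be the first index with $\sum_{j\le J}A_j\ge\omega-1$, or $J=M$ if there is none. Then $d=\omega-\sum_{j\le J}A_j$ lies in $[0,\omega]$, and we set

$$\hat\mu_r=\hat\mu_r'-\frac1\omega\Big(\sum_{j\le J}\psi_j+dZ\Big).\tag{5}$$

## 5 Numerical Illustration

Table 1 evaluates Theorems 1 and 2. The entries do not depend on $\alpha$, $\beta$ or $\delta$.

| Slots $m$ | 2 | 3 | 4 | 5 | 6 | 10 | 100 |
|---|---|---|---|---|---|---|---|
| $R_{\rm cond}(m)$ | 2.914 | 2.488 | 2.250 | 2.094 | 1.983 | 1.732 | 1.210 |
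| Lower bound on $R(m)$ | 2.560 | 2.055 | 1.787 | 1.622 | 1.500 | 1.257 | 1.022 |
| Saving at most (%) | 12.2 | 17.4 | 20.6 | 22.6 | 24.4 | 27.5 | 15.5 |

*Table 1: Cost factor with concurrent controls, and limits for all valid designs.*

For example, take $\alpha=0.025$, $\beta=0.2$, $\delta=0.32$ and three slots. If all arms are ineffective, the optimal concurrent design needs about 71 patients per arm in the long run, including controls. No valid design needs fewer than 58.

## 6 Discussion

We determined the optimal order of the cost of an unknown control response in a platform trial with arbitrary common time trends. NCC reduce it from $m^{-1/2}$ to $(\log m)^2/m$, with guaranteed error rates and with interim analyses in every arm. The bias described in [6] therefore does not prevent borrowing in a wide platform. However, no method saves more than 28% of the patients. Nothing is saved if error rates must hold given the earlier history, which is a natural requirement when sponsors can choose the entry time of an arm after seeing earlier results.

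The lower bounds hold for trials of any size. In contrast, the design of Section 4 has large constants and establishes the optimal order only; we do not propose it for platforms of current size. We have not determined the constant in Theorem 3 or the value of $R(m)$ for small $m$. In particular, the savings in Table 1 are upper limits, and we have not shown that a strict saving is possible for small $m$ against the fully sequential concurrent design.

The upper bounds assume immediate responses and a supply of arms waiting to enter. Our design also relies heavily on equal additive trends, because few patients receive the control. Requiring validity under a wider class of trends leaves the lower bounds intact. Delayed responses and familywise error control are natural next questions.

## Appendix A: Derivation of the limits on the saving

For the lower bounds in Appendices A and B, fix $\theta\in\{0,\delta\}^K$ and a trend, and assume $E[N]<\infty$. Put $\gamma=\log\frac{(1-\alpha)(1-\beta)}{\alpha\beta}$ and $\lambda=2\gamma/\delta^2$.

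**Lemma 1.** *Consider a valid design and an arm $k$. Let $v_0,\dots,v_K$ be constants with $v_0=0$ and $v_k=1$, let $c_s$ be $\mathcal H_s$-measurable, and put*

$$q_s=\sum_{j=0}^Kn_{js}(v_j-c_s)^2.$$

*Let $s^*\le\infty$ be a random period with $\{s^*=s\}\in\mathcal H_s$. Let $Q$ be the sum of $q_s$ over the periods $s<s^*$ that precede the closing of arm $k$. Then*

$$E[Q]\ge V(\theta_k)-\lambda P(s^*<\infty).$$

*If the design is conditionally valid and $s^*=\infty$, the periods before the opening of arm $k$ may be omitted from $Q$.*

*Proof.* Let $P'$ be the law with effects $\theta_j\pm\delta v_j$ and trend $\tau_s\mp\delta c_s$, taking the upper signs if $\theta_k=0$ and the lower signs otherwise. Stop the history when arm $k$ closes or $s^*$ is reached. By (1) and the chain rule, the Kullback–Leibler divergence of the stopped history under $P$ from that under $P'$ is $\delta^2E[Q]/2$.

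Let $\mathcal D$ be the event that $s^*$ is reached first or that the decision on arm $k$ is wrong under $P$. It is determined by the stopped history. Write $(a,b)=(\alpha,\beta)$ if $\theta_k=0$, and $(a,b)=(\beta,\alpha)$ otherwise. Validity gives $P(\mathcal D)\le a+P(s^*<\infty)$ and $P'(\mathcal D)\ge1-b$. The variational inequality for the divergence, applied to $-\gamma1_{\mathcal D}$, yields

$$\frac{\delta^2}2E[Q]\ge-\gamma P(\mathcal D)-\log\{1-(1-e^{-\gamma})P'(\mathcal D)\}\ge\mathrm{kl}(a,1-b)-\gamma P(s^*<\infty).$$

For the last statement, apply this argument conditionally on the history at the opening of arm $k$. The laws of that history under $P$ and $P'$ have the same null sets. ∎

**Proof of Theorem 1.** Put $u=1/(1+\sqrt m)$. For arm $k$, take $v_j=u$ for $j\notin\{0,k\}$ and $c_s=u$. Then $q_s=(1-u)^2n_{ks}+u^2n_{0s}$. Each control patient is concurrent with at most $m$ arms, and $mu^2=(1-u)^2$. Summing the conditional version of Lemma 1 over $k$ gives $V_\theta\le(1-u)^2E[N]$, which is the lower bound.

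For attainment, let $\Delta=1/K$. In each period, recruit $\Delta(1+1/\sqrt m)$ patients to each open arm and $\Delta(1+\sqrt m)$ to the control. Each concurrent difference has variance $1/\Delta$. Apply Wald's test to the sums of these differences multiplied by $\Delta$, and replace closed arms immediately. This design is conditionally valid.

An arm with stopping time $T_k$ occupies $J_k=\lceil T_k/\Delta\rceil$ periods, and the trial has at most $\sum_kJ_k/m+\max_kJ_k$ periods. Hence

$$N\le(1+1/\sqrt m)^2\sum_k(T_k+\Delta)+(1+\sqrt m)\max_k(T_k+\Delta).$$

The $T_k$ have exponential tails, so $E[\max_kT_k]=O(\log K)$. Dividing by $V_\theta$ completes the proof. ∎

**Proof of Theorem 2.** For arm $k$, take $v_j=0$ for $j<k$ and $v_j=u$ for $j>k$. Before arm $k$ opens, take $c_s=0$, so that $q_s=0$. While it is the $i$-th oldest open arm, take $c_s=z_i$.

Now sum $q_s$ over the open arms. A control patient has coefficient at most $\sum_{i\le m}z_i^2\le F$, because $z_1\le1/2$. A patient in the $l$-th oldest arm has coefficient at most

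$$F_l=\sum_{i<l}(u-z_i)^2+(1-z_l)^2+\sum_{l<i\le m}z_i^2.$$

We have $F_1=F$ and $F_l-F_{l+1}=2z_{l+1}-2(1-u)z_l-u^2=0$. Lemma 1 with $s^*=\infty$ therefore gives $V_\theta\le F\,E[N]$.

For $m=2,\dots,6$, take $z_1=1/2$ and $u=0.5,\,0.45,\,0.4,\,0.4,\,0.4$, respectively. Then $F$ is at most $25/64$, $0.4866$, $0.5594$, $0.6165$ and $0.6664$. In each case $F(1+1/\sqrt m)^2<1.33$.

For $m\ge7$, take $u=3/(m+1)$, $a=u-u^2/2$ and $z_i=u/2+a(1-u)^{i-1}$. The recursion holds, and $z_1\le63/128$. Summing the geometric series gives $\sum_iz_i^2\le mu^2/4+3a/2$, so

$$F\le1-u-\frac a2+\frac{mu^2}4=\frac{4m-5}{4m+4}.$$

With $x=1/\sqrt m$, the inequality $\frac{4m-5}{4m+4}(1+x)^2\le\frac{25}{18}$ is equivalent to

$$p(x)=14-72x+59x^2+90x^3+45x^4\ge0.$$

Here $p(1/3)=4/9$, $p'(1/3)=4$, and $p''\ge118$ on $[0,\infty)$. Thus $p\ge4/9-16/236>0$. Since $18/25=0.72$, the theorem follows. ∎

## Appendix B: Derivation of the lower bound in Theorem 3

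Theorem 2 gives $E[N]\ge V_\theta/F$ with $F<1$ for each fixed $m$. It therefore suffices to treat large $m$.

**Patients in old arms.** Let $\nu_s$ be the largest index opened by period $s$, and call $\nu_s-j$ the *age* of an open arm $j$. Let $s_j^*$ be the first period $s$ in which arm $j$ is open and

$$E\Big[\sum_{s'\ge s}n_{js'}\,\Big|\,\mathcal H_s\Big]>2\lambda.$$

Call the patients of arm $j$ *regular* before $s_j^*$ and *surplus* from then on. Let $N^-$, $N^+$ and $N_0$ count the regular, surplus and control patients. By the definition of $s_j^*$,

$$\lambda\sum_jP(s_j^*<\infty)\le E[N^+]/2.\tag{6}$$

Let $\Sigma$ be the sum, over all regular patients, of the age of their arm at recruitment. We claim that

$$E[\Sigma]\le2\lambda mK.\tag{7}$$

For an integer $a\ge1$, let $s_{j,a}$ be the first period in which arm $j$ is open with age at least $a$, or $\infty$ if there is none. If $s_{j,a}<s_j^*$, the conditional expected number of remaining patients of arm $j$ at that period is at most $2\lambda$. Otherwise, no regular patients remain. Hence $E[\Sigma]\le2\lambda\sum_{j,a}P(s_{j,a}<\infty)$.

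For each $i\le K$, all arms $j<i$ with $s_{j,i-j}<\infty$ are open in the first period with $\nu_s\ge i$. There are at most $m$ of them, which proves (7).

**A logarithmic cutoff.** Put

$$b=\frac{2\lambda}{\min\{V(0),V(\delta)\}},\qquad D=\lceil4bm\rceil,\qquad\Lambda=\tfrac12\log m,\qquad u=\frac{\Lambda^2}{56bm}.$$

The constant $b$ depends only on $\alpha$ and $\beta$. For integer $i$, let $g(i)$ be $1-\Lambda^{-1}\log\{(1+|i|)/D\}$, truncated to $[0,1]$. Then $g(i)=1$ for $|i|<D$, and $\sum_ig(i)^2\le2D\sqrt m$.

For an integer $a\ge0$, each value of $\min(|i|,|i+a|)$ occurs at most four times. Therefore

$$\sum_i\{g(i+a)-g(i)\}^2\le\frac4{\Lambda^2}\int_0^\infty\log^2\Big(1+\frac ax\Big)dx=\frac{4\pi^2a}{3\Lambda^2}\le\frac{14a}{\Lambda^2}.\tag{8}$$

The same sum is also at most $4D\sqrt m$.

**Summing over arms.** Apply Lemma 1 to arm $k$ with $s^*=s_k^*$, $c_s=ug(\nu_s-k)$, and $v_j=ug(j-k)$ for $j\notin\{0,k\}$. In the sum of the resulting $Q$'s over $k$, the coefficients are as follows.

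- A regular patient recruited at age $a$ has coefficient at most $(1-ug(a))^2\le1-u+ua/D$ from the patient's own arm. By (8), all other arms contribute at most $14u^2a/\Lambda^2$.
- A surplus or control patient has coefficient at most $4u^2D\sqrt m$.

For large $m$, we have $u\le1/4$ and $4u^2D\sqrt m\le1/4$. Using (6), (7) and $2\lambda K\le bV_\theta$, we obtain

$$V_\theta-\tfrac12E[N^+]\le(1-u)E[N^-]+\Big(\frac uD+\frac{14u^2}{\Lambda^2}\Big)bmV_\theta+\tfrac14E[N^++N_0].$$

The middle term on the right is at most $uV_\theta/2$. Hence $(1-u/2)V_\theta\le(1-u)E[N]$, and

$$E[N]\ge(1+u/2)V_\theta=\Big(1+\frac{(\log m)^2}{448\,bm}\Big)V_\theta.\qquad∎$$

## Appendix C: Derivation of the upper bound in Theorem 3

Here $C$ denotes constants depending only on $\alpha$ and $\beta$. Put $\eta=L/m$. Then $1/M$ and $1/w$ are $O(\eta)$, $\varepsilon=L\eta$, and $t^*/w=O(\varepsilon)$.

The design uses only differences within periods, so the trend drops out. The sequence of periods within a block is deterministic. We attach an independent standard normal noise variable to every arm and period, which defines each path also after its arm has stopped. The effects $\theta_k$ are arbitrary unless stated otherwise.

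### C.1 The offsets

Let $e_r=\hat\mu_r-\mu_r$ and $e_r'=\hat\mu_r'-\mu_r$. Step 1 gives $e_r'=e_{r-1}+\mathcal N(0,2/w)$, with independent noise.

Fix $r$ and write $p=\pi(r)$. Let $\rho$ and $\rho'$ be the average noise of the reference group in the first and second sessions of $B_r$. They are independent $\mathcal N(0,1/w)$ variables. Put

$$a_j=\theta_j+e_p-\rho,\qquad b_j=\theta_j+e_r'-\rho',\qquad U_j=\psi_j-(b_j-a_j)A_j.$$

Write $Z=e_r'-e_p+\zeta$. Given the offsets $e_p,e_r'$ and the noise of the two sessions, $\zeta\sim\mathcal N(0,2/n_r+2/w)$. Substitution in (5) gives

$$e_r=e_p-\xi_r,\qquad\xi_r=\frac1\omega\Big\{\sum_{j\le J}U_j+(\omega-d)(\rho-\rho')+d\zeta\Big\}.\tag{9}$$

By induction, $e_r$ depends only on the noise in Step 1 of rounds up to $r$, and in the sessions of length 1 and reserve periods of $B_1,\dots,B_r$. Reference groups enter only through their means. This has two consequences.

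- For $j\in B_r$, the path $S_j$ has drift $\theta_j+e_p$ on $[0,1]$ and $\theta_j+e_r'$ afterwards. Its driving Brownian motion is independent of $(e_p,e_r')$.
- For $k\in G_r$, the path has drift $\theta_k+e_r$ on $[0,h]$ and $\theta_k+e_{r+1}'$ afterwards, with second offset zero for the last group. Its driving Brownian motion is again independent of both offsets. Indeed, deviations from a group mean are independent of that mean, and $\Gamma_k+\Gamma_k'$ has variance $1/h$.

**Lemma 2.** *For suitable constants $\kappa,\kappa_1>0$ and large $m$, the quantities $|E[e_r]|$, $E[e_r^2]$, $|E[e_r']|$ and $E[(e_r')^2]$ are at most $C\varepsilon$, uniformly in $r$ and $\theta$. If $\theta\in\{0,\delta\}^K$, then also $P(n_r=M)\le C\varepsilon$.*

*Proof.* Let $\mathcal G$ be generated by $e_p$, $e_r'$ and the noise of the reference means in the two sessions of $B_r$. Given $\mathcal G$, the arms of $B_r$ are independent. For each arm, $X_j\sim\mathcal N(a_j,\sigma^2)$, $Y_j\sim\mathcal N(b_j,\sigma^2)$ and the two bridges are independent.

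*Mean of one step.* By (4),

$$U_j=I_j\Big[\chi(X_j)\{\chi(Y_j)(Y_j-b_j)-\sigma^2\dot\chi(Y_j)\}-\chi(Y_j)\{\chi(X_j)(X_j-a_j)-\sigma^2\dot\chi(X_j)\}\Big].$$

Stein's identity states that $E[\chi(X)(X-a)]=\sigma^2E[\dot\chi(X)]$ for $X\sim\mathcal N(a,\sigma^2)$. Hence $E[U_j\mid\mathcal G]=0$. Also $E[U_j^2\mid\mathcal G]\le C$, since $|U_j|\le|X_j-a_j|+|Y_j-b_j|+2$. As $J$ is a stopping time, $\sum_{j\le J}U_j$ has conditional mean zero and second moment at most $CM$. The term $d\zeta$ also has conditional mean zero.

The variable $d$ differs by at most 1 from $(\omega-\sum_{j\le M}A_j)_+$. The bridges do not depend on $\rho$ or $\rho'$, and $\chi$ is 1-Lipschitz. Setting $\rho=\rho'=0$ therefore changes the latter expression by at most $M(|\rho|+|\rho'|)$ and makes it independent of $(\rho,\rho')$. It follows that

$$\big|E[\xi_r\mid e_p,e_r']\big|\le\frac{E|\rho-\rho'|+M\,E[(|\rho|+|\rho'|)^2]}\omega\le C\eta.\tag{10}$$

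*Use of the reserve.* Each bridge is a standard Brownian bridge. It is the sum of an arm-specific part and an independent centered part due to the reference group. The expected maximal absolute value of a standard Brownian bridge is below 1. By Jensen's and Markov's inequalities, the arm-specific part is thus bounded by 2 with probability at least $1/2$.

Let $\mathcal E\in\mathcal G$ be the event that both reference parts, as well as $|\rho|$ and $|\rho'|$, are bounded by 1. Kolmogorov's inequality gives $P(\mathcal E^c)\le C\eta$. On $\mathcal E$, each bridge is small with conditional probability at least $1/2$.

Let $X^a\sim\mathcal N(a,\sigma^2)$. Uniformly over $\sigma^2\in[1/2,1]$, choose positive constants $\kappa_1$, $a^*$ and $\kappa$, in this order, such that

- $P(|X^a|<1)\ge4\kappa_1$ for $|a|\le3$;
- $P(|X^a|<1)\le\kappa_1/4$ for $|a|>a^*$;
- $\kappa_1(E[\chi(X^a)])^2\ge32\kappa$ for $|a|\le a^*+3$.

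Let $\mathcal B$ be the event that at least $\kappa_1M$ arms are central but $\sum_{j\le M}A_j<\omega-1$. We condition on $\mathcal G$ and distinguish two cases.

If fewer than $\kappa_1M/4$ arms have $|a_j|\le a^*$, the expected number of central arms is at most $\kappa_1M/2$. Otherwise, on $\mathcal E\cap\{|e_r'-e_p|\le1\}$, these arms also have $|b_j|\le a^*+3$, so $E[\sum_jA_j\mid\mathcal G]\ge2\omega$. In both situations, Chebyshev's inequality bounds the conditional probability of $\mathcal B$ by $C/M$.

Put $x=\max_rE[e_r^2]$, which is finite by (9). We obtain

$$P(\mathcal B)\le C\eta+E[(e_r'-e_p)^2]\le C\eta+4x.$$

Outside $\mathcal B$, either $n_r=M$ or $d\le1$. Hence (9) gives

$$E[\xi_r^2]\le C\eta+6E\Big[\frac{d^2}{\omega^2n_r}\Big]\le C\eta+\frac{24x}{L^2}.\tag{11}$$

*Summing along the tree.* By (9)–(11),

$$E[e_r^2]\le E[e_p^2]+C\eta(1+\sqrt x)+24x/L^2.$$

Each node is at most $L$ steps from the root, where $e_0=0$. Thus $x\le C\varepsilon(2+x)+24x/L$, which gives $x\le C\varepsilon$ for large $m$. Summing (10) gives $|E[e_r]|\le C\varepsilon$. The bounds for $e_r'$ follow from Step 1.

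Finally, suppose $\theta\in\{0,\delta\}^K$. On $\mathcal E\cap\{|e_p|\le1\}$ we have $|a_j|\le3$, so each arm is central with conditional probability at least $2\kappa_1$. Chebyshev's inequality gives $P(n_r=M)\le C\eta+x\le C\varepsilon$. ∎

These bounds do not depend on $\alpha'$ or $\beta'$, because the variables in (4) and the centrality indicators are functions of the unstopped paths.

### C.2 Error rates

Consider Wald's test with $\alpha'\in[\alpha/2,\alpha]$ and $\beta'\in[\beta/2,\beta]$. Apply it to a Brownian motion with drift $x$ up to a fixed time $t_1$ and drift $y$ afterwards, and let $T$ be its stopping time.

The unit increments of $\delta S(t)-\delta^2t/2$ are independent and normal with variance $\delta^2$, and the continuation interval has bounded length. Hence $P(T>t)\le Ce^{-t/C}$, uniformly in $x$, $y$ and $t_1$. Choose $C_0$ such that $P(T>t^*)\le1/m$.

Put $T^*=\min\{\max(T,h),t^*\}$. Let $\Phi$ be either $T^*$ or the indicator of rejection by time $t^*$, and let $f(x,y)=E[\Phi]$. Let $T_1,T_2$ be the lengths of the parts of $[0,T^*]$ before and after $t_1$, and $W_1,W_2$ the corresponding increments of the driving Brownian motion. Girsanov's formula gives

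$$\partial_if=E[\Phi W_i],\qquad\partial_i\partial_jf=E\big[\Phi\,(W_iW_j-1_{\{i=j\}}T_i)\big].$$

By the tail bound and the Cauchy–Schwarz and Burkholder inequalities, these derivatives are bounded by $C$ on all of $\mathbb R^2$.

The two offsets $e,e'$ of any arm are independent of its driving Brownian motion. Taylor's formula and Lemma 2 therefore give

$$\big|E[f(\theta_k+e,\theta_k+e')]-f(\theta_k,\theta_k)\big|\le C\varepsilon.\tag{12}$$

The type I error rate is thus at most $\alpha'+C\varepsilon$, and the power is at least $1-\beta'-1/m-C\varepsilon$, whatever the other effects and the trend. Taking $C_1=C+1$ makes the design valid for large $m$.

### C.3 Expected sample size

Let $\theta\in\{0,\delta\}^K$. Apart from reserve periods, an arm receives at most $(T^*+1/m)/(1-t^*/w)$ patients.

Under the constant drift $\theta_k$, stopping before time $h$ requires the driving Brownian motion to exceed 4 in absolute value, by (3). This has probability at most $2e^{-8L}\le1/m$. By (2), replacing $(\alpha,\beta)$ with $(\alpha',\beta')$ changes the expected stopping time by $O(\varepsilon)$. Together with (12), each arm therefore receives at most $V(\theta_k)+C\varepsilon$ patients in expectation, again apart from reserve periods.

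By Lemma 2, the extra patients in the reserve periods of $B_r$ number at most $2L^2+C\varepsilon M\le C\varepsilon M_0$ in expectation. This is $O(\varepsilon)$ per arm of $G_r$. The control receives $6w$ patients per block, and a block contains at least $mM_0$ arms. The arms left over after the last block need a number of patients bounded independently of $K$. Altogether,

$$E[N]\le(1+C\varepsilon)V_\theta+O_m(1).$$

Letting $K\to\infty$ gives $R(m)\le1+C\varepsilon$, which completes the proof of Theorem 3. ∎
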